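\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Carries, Shuffling, and a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis and Fulman proved that the $r$th carry in the base $b$ addition of
$n$ random numbers is distributed as the number of descents in a deck of $n$
cards after $r$ $b$-shuffles. We derive this from one telescoping sum, which
matches a single shuffle with a single column of the addition. The proof needs
no formula for either distribution and no rule for combining several shuffles,
or several columns, into one. The same sum handles type $B$ shuffles.
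\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper gives a short proof of the theorem of Diaconis and Fulman
\cite{DFsym} linking the carries of ordinary addition to the descents of a
riffle shuffled deck. The idea is that composing a permutation with a shuffle
changes its number of descents exactly as a column of random digits changes a
carry. We begin by describing the two processes, and then state the theorem and
review its earlier proofs. Throughout, $n$ and $b$ are positive integers, and a
\emph{random digit} is a uniform element of $\{0,1,\dots,b-1\}$.

\subsection{Carries}

Here is a sum of $n=3$ numbers in base $b=10$, with the carries in italics:
\[
\begin{array}{cccccc}
\mathit{1}&\mathit{2}&\mathit{1}&\mathit{0}&\mathit{2}&\mathit{0}\\
 &4&7&8&6&9\\
 &2&9&5&0&8\\
 &8&6&3&1&7\\ \hline
1&6&3&6&9&4
\end{array}
\]
A column with entries $X_1,\dots,X_n$ that receives the carry $i$ passes on the
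carry $j$ determined by
\begin{equation}\label{column}
i+X_1+\dots+X_n=bj+a,\qquad 0\le a\le b-1.
\end{equation}
The remainder $a$ is written under the line. If all entries are independent
random digits, the carries, read from the right, form a Markov chain on
$\{0,1,\dots,n-1\}$ started at $0$. Its transition probability $P(i,j)$ is the
chance that \eqref{column} holds for some $a$. Holte \cite{Holte} found the
entries, eigenvalues and eigenvectors of $P$. We use only its definition.

\subsection{Shuffling}

A deck of $n$ cards is a permutation $\tau\in S_n$, where $\tau(p)$ is the card
in position $p$ from the top. It has a \emph{descent} at $k$ if
$\tau(k)>\tau(k+1)$, and $d(\tau)$ is the number of its descents.

The \emph{$b$-shuffle} of Bayer and Diaconis \cite{BD} extends the
Gilbert--Shannon--Reeds model, which is the case $b=2$. The deck is cut into
packets numbered $0,\dots,b-1$ from the top, the sizes $c_0,\dots,c_{b-1}$
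having probability $b^{-n}n!/(c_0!\cdots c_{b-1}!)$. Cards then fall one at a
time from the bottoms of the packets, each packet being chosen with probability
proportional to its current size. Let $\sigma$ be the result of doing this to
the ordered deck; we also call this random permutation a $b$-shuffle. The same
moves turn a deck $\tau$ into $\tau\sigma$, so $r$ successive shuffles of the
ordered deck produce $\sigma_1\sigma_2\cdots\sigma_r$, with independent factors.

We use the following standard description \cite{BD}. Let $w_p$ be the number of
the packet that supplies position $p$. Given the cut, each possible word $w$
has chance $c_0!\cdots c_{b-1}!/n!$, so every word has overall chance $b^{-n}$.
Thus \emph{$w_1,\dots,w_n$ are independent random digits}. Later packets hold
larger cards, and each packet keeps its order. So $\sigma(p)>\sigma(q)$ when
$w_p>w_q$, or when $w_p=w_q$ and $p>q$, and in no other case. That is,
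\begin{equation}\label{compare}
\sigma(p)>\sigma(q)\iff w_p+\mathbf{1}\{p>q\}>w_q.
\end{equation}

\subsection{The connection}

The main theorem of \cite{DFsym} is the following.

\begin{theorem}[Diaconis and Fulman]\label{main}
Let $\sigma_1,\sigma_2,\dots$ be independent $b$-shuffles of $n$ cards. For all
$r\ge0$ and $0\le j\le n-1$,
\[
\Prob\bigl(d(\sigma_1\sigma_2\cdots\sigma_r)=j\bigr)=P^r(0,j).
\]
\end{theorem}

Several proofs are known. The one in \cite{DFsym} evaluates both sides, using
the Bayer--Diaconis formula for the law of a shuffle, a generating function of
Gessel, and Holte's formula for $P$. Novelli and Thibon \cite{NT} obtain $P$ by
a calculation in the Eulerian algebra. The bijective proof in \cite{DFamaz}
composes two maps on $n\times r$ arrays of digits: the ``bar map'' forms
partial sums of the rows modulo $b^r$, and the ``star map'' relates the array
to $r$ separate shuffles. The shortest earlier argument we know is the version
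of this in Nakano and Sadahiro \cite[\S3.2]{NS}, which has three steps. One
shows that $r$ columns in base $b$ act as one column in base $b^r$, shows by
the star map that $r$ $b$-shuffles act as one $b^r$-shuffle, and then applies
the bar map.

Each of these proofs depends on merging several shuffles into one. The proof
below drops both merging steps and keeps only the last step, slightly modified
so that it accepts an incoming carry. The modified map is not new. Han and
Josuat-Verg\`es \cite[\S5]{HJ} used it to compare two statistics on colored
permutations. Our contribution is to observe that it matches one shuffle with
one column, which is all that Theorem \ref{main} requires. We know of no
earlier proof along these lines.

Section \ref{sec2} contains the whole proof. The remaining sections are
supplements. Section \ref{sec3} recovers the Markov chain statements of
\cite{DFsym,DFamaz}, and Section \ref{sec4} treats signed permutations.

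\section{One Shuffle, One Column}\label{sec2}

This section proves a one-step statement, valid for an arbitrary permutation,
and deduces Theorem \ref{main} from it.

\begin{theorem}\label{step}
Fix $\rho\in S_n$ and let $\sigma$ be a $b$-shuffle. Then
\[
\Prob\bigl(d(\sigma\rho)=j\bigr)=P\bigl(d(\rho),j\bigr)
\qquad\text{for }0\le j\le n-1.
\]
\end{theorem}

\begin{proof}
Put $a_k=w_{\rho(k)}$. These are the $w_p$ in a different order, so they are
independent random digits. For $1\le k<n$, let $e_k$ and $e'_k$ be the
indicators of a descent at $k$ in $\rho$ and in $\sigma\rho$ respectively. By
\eqref{compare} with $p=\rho(k)$ and $q=\rho(k+1)$, we have $e'_k=1$ exactly
when the integer $a_{k+1}-a_k-e_k$ is negative. This integer lies between $-b$
and $b-1$, so its remainder modulo $b$ is
\begin{equation}\label{diff}
X_{k+1}=a_{k+1}-a_k-e_k+b\,e'_k.
\end{equation}
Put $X_1=a_1$. The digits $a_1,\dots,a_k$ determine $X_1,\dots,X_k$, and given
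these digits, $X_{k+1}$ is $a_{k+1}$ shifted by a constant modulo $b$. Hence
$X_1,\dots,X_n$ are also independent random digits. Their sum telescopes:
\begin{equation}\label{key}
d(\rho)+X_1+\dots+X_n=b\,d(\sigma\rho)+a_n.
\end{equation}
This is \eqref{column}, with incoming carry $d(\rho)$ and outgoing carry
$d(\sigma\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use induction on $r$, the case $r=0$ being $d(\id)=0$. For $r\ge1$, the product
$\rho=\sigma_2\cdots\sigma_r$ is independent of $\sigma_1$, and
$\Prob(d(\rho)=i)=P^{r-1}(0,i)$ by induction. Conditioning on $\rho$ and
applying Theorem \ref{step} gives
\[
\Prob\bigl(d(\sigma_1\rho)=j\bigr)=\sum_i P^{r-1}(0,i)P(i,j)=P^r(0,j).
\qedhere
\]
\end{proof}

\begin{example}
Take $n=6$, $b=3$ and $w=1\,0\,2\,1\,0\,1$, so that
$\sigma=3\,1\,6\,4\,2\,5$. In the table, descents are shown in bold.
\[
\begin{array}{c|cccccc}
\rho(k)      &\bm{5}&\bm{4}&1&\bm{3}&2&6\\
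\sigma\rho(k)&2&\bm{4}&3&\bm{6}&1&5\\ \hline
a_k          &0&1&1&2&0&1\\
X_k          &0&0&2&1&0&1
\end{array}
\]
Equation \eqref{key} reads $3+4=3\cdot2+1$. A carry of $3$ enters a column with
total $4$, the digit $1$ is written down, and $2$ is carried.
\end{example}

\begin{rem}
The inverse of the change of variables $a\mapsto X$ is
\[
a_k\equiv X_1+\dots+X_k+e_1+\dots+e_{k-1}\pmod b.
\]
For $\rho=\id$ this is the bar map of \cite{DFamaz} on one column, a discrete
form of Stanley's bijection \cite{Stanley} for slices of the cube. For general
$\rho$ it is the map of \cite[\S5]{HJ}. In the language of that paper, the two
sides of \eqref{key} are a chromatic descent number and a flag descent number.
\end{rem}

\section{Two Markov Chains}\label{sec3}

In this section Theorem \ref{step} is used to follow descents through time. Let
$A(n,j)$ count the permutations in $S_n$ with $j$ descents, and put
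$\pi(j)=A(n,j)/n!$. Three known results come at once. The first, for
$\rho=\id$, is the statement about joint distributions proved bijectively in
\cite{DFamaz}. The second is from \cite{Holte} and the third from \cite{BD}.

\begin{cor}\label{three}
Let $\sigma,\sigma_1,\sigma_2,\dots$ be independent $b$-shuffles and fix
$\rho\in S_n$.
\begin{enumerate}
\item The process $d(\sigma_t\cdots\sigma_1\rho)$, $t\ge0$, is a Markov chain
with transition matrix $P$.
\item The distribution $\pi$ is stationary for $P$.
\item $\Prob(\sigma=\rho^{-1})=b^{-n}\binom{n+b-1-d(\rho)}{n}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), condition on $\sigma_1,\dots,\sigma_{t-1}$ and apply Theorem
\ref{step} to $\sigma_t$. For (2), if $\eta$ is uniform on $S_n$ and
independent of $\sigma$, then $\sigma\eta$ is uniform. For (3), only the
identity has no descents, so the probability is $P(d(\rho),0)$. By
\eqref{column}, this is $b^{-n}$ times the number of nonnegative integer
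solutions of $x_1+\dots+x_n\le b-1-d(\rho)$.
\end{proof}

In part (1) each new shuffle multiplies on the left, as in \cite{DFamaz}. For
the deck itself it multiplies on the right. The next theorem shows that this
gives the same chain, which reflects the commutativity of the Eulerian algebra
(see \cite{NT}). Its second part is Theorem 2.2 of \cite{DFsym}.

\begin{theorem}\label{chains}
Let $\tau_t=\sigma_1\cdots\sigma_t$ be the deck after $t$ $b$-shuffles.
\begin{enumerate}
\item The process $d(\tau_t)$ is a Markov chain with transition matrix $P$.
\item The process $d(\tau_t^{-1})$ is a Markov chain with transition matrix
$P^*(i,j)=\pi(j)P(j,i)/\pi(i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $P_b$ for $P$. A column in base $m$ followed by a column in base $b$
is a column in base $mb$, so $P_mP_b=P_{mb}=P_bP_m$. Fix $\tau\in S_n$, and let
$\mu$ be an $m$-shuffle independent of the $b$-shuffle $\sigma$. The events
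$\mu\tau\sigma=\id$ and $\sigma\mu\tau=\id$ coincide. Computing the chance of
each by Theorem \ref{step} gives
\[
\sum_j\Prob\bigl(d(\tau\sigma)=j\bigr)P_m(j,0)
=(P_mP_b)\bigl(d(\tau),0\bigr)
=\sum_jP_b\bigl(d(\tau),j\bigr)P_m(j,0).
\]
Now $P_m(j,0)>0$ if and only if $j<m$. Taking $m=1,\dots,n$ in turn shows that
$\Prob(d(\tau\sigma)=j)=P_b(d(\tau),j)$ for every $j$. Since $\tau$ was
arbitrary, (1) follows.

(2) Let $\eta$ be independent of $\sigma$ and uniform on the permutations with
$i$ descents. If $d(\rho)=j$, Theorem \ref{step} gives
\[
\Prob(\sigma^{-1}\eta=\rho)=\Prob(\eta=\sigma\rho)=\frac{P(j,i)}{A(n,i)}.
\]
So $\sigma^{-1}\eta$ has $j$ descents with probability $P^*(i,j)$, and given
this it is uniform on the permutations with $j$ descents. We have
$\tau_{t+1}^{-1}=\sigma_{t+1}^{-1}\tau_t^{-1}$, and $\tau_0=\id$ is the only
permutation with no descents. By induction, given the descent numbers
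$d(\tau_0^{-1}),\dots,d(\tau_t^{-1})$, the permutation $\tau_t^{-1}$ is uniform
among those with its number of descents, and the next step follows $P^*$.
\end{proof}

\section{Signed Permutations}\label{sec4}

The same sum proves the type $B$ form of Theorem \ref{main}, which is Theorem
4.4 of \cite{DFsym}. In this section the base is $2b+1$, and random digits are
uniform on $\{0,1,\dots,2b\}$. The type $B$ carries chain adds the fixed digit
$b$ to each column. Thus, for $0\le i,j\le n$, its transition probability
$Q(i,j)$ is the chance that
\[
i+b+X_1+\dots+X_n=(2b+1)j+a\quad\text{for some }0\le a\le 2b.
\]

A signed permutation $\rho\in B_n$ is a bijection of $\{-n,\dots,n\}$ with
$\rho(-p)=-\rho(p)$; negative values stand for cards lying face up. Order this
set by
\[
1\prec2\prec\dots\prec n\prec0\prec-n\prec\dots\prec-2\prec-1,
\]
and note that negation reverses the order. With the convention $\rho(n+1)=0$,
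let $d(\rho)$ count the $k\in\{1,\dots,n\}$ with $\rho(k)\succ\rho(k+1)$. A
type $B$ shuffle \cite{BB} cuts the deck multinomially into piles
$I_1,\dots,I_{2b+1}$, turns over the piles with even index, and riffles as
before.

\begin{theorem}\label{typeB}
If $\rho\in B_n$ is fixed and $\sigma$ is a type $B$ shuffle, then
$\Prob(d(\sigma\rho)=j)=Q(d(\rho),j)$. Consequently, after $r$ such shuffles of
the ordered deck, the chance of $j$ descents is $Q^r(0,j)$.
\end{theorem}

\begin{proof}
We first establish the analog of \eqref{compare}. Split $\{-n,\dots,n\}$ into
consecutive $\prec$-intervals $J_0,\dots,J_{2b}$ by setting
\[
J_u=I_{2u+1}\cup I_{2u+2},\qquad J_{2b-u}=-J_u\qquad(0\le u<b),
\]
and $J_b=I_{2b+1}\cup\{0\}\cup(-I_{2b+1})$. Define $w_p$ by
$\sigma(p)\in J_{w_p}$, so that $w_0=b$ and $w_{-p}=2b-w_p$. The piles being
riffled are $I_1,-I_2,I_3,\dots,I_{2b+1}$, each increasing from top to bottom.
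Each $J_u$ consists of one of these piles, then $0$ if $u=b$, then the negative
of one of these piles. Hence $w_p$, for $p>0$, names the pile that supplies
position $p$, and $w_1,\dots,w_n$ are independent random digits. Moreover,
$\sigma^{-1}$ maps a pile increasingly into the positive positions, and so maps
the negative of a pile increasingly into the negative positions. It is
therefore increasing on each $J_u$, which gives
\[
\sigma(p)\succ\sigma(q)\iff w_p+\mathbf{1}\{p\succ q\}>w_q.
\]

Now put $a_k=w_{\rho(k)}$ for $1\le k\le n+1$. Then $a_1,\dots,a_n$ are
independent random digits and $a_{n+1}=b$. For $1\le k\le n$, let $e_k$ and
$e'_k$ indicate descents at $k$ in $\rho$ and $\sigma\rho$. Just as in
\eqref{diff},
\[
X_k=a_{k+1}-a_k-e_k+(2b+1)e'_k
\]
is the remainder of $a_{k+1}-a_k-e_k$ modulo $2b+1$. Revealing
$a_n,a_{n-1},\dots,a_1$ in this order shows that $X_n,\dots,X_1$ are
independent random digits. Summing,
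\[
d(\rho)+b+X_1+\dots+X_n=(2b+1)\,d(\sigma\rho)+(2b-a_1).
\]
Since $0\le 2b-a_1\le2b$, this proves the first assertion. The second follows
by the induction used for Theorem \ref{main}.
\end{proof}

\end{document}
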